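\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Pone}{\mathbb P^1}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\SO}{\mathrm{SO}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Complex structures on products with four-manifolds]
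{Complex Structures on Products with Simply Connected Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Tang and Yan proved that $S^4\times P$ is a complex manifold when $P$ is a fibre product of an even number of unit circle bundles of holomorphic line bundles. We prove that $S^4$ can be replaced by any product $M_1\times\cdots\times M_k$ of closed simply connected smooth four-manifolds, each of which is non-spin or satisfies $2\chi\ge3|\sigma|$. The number $k$ is not limited by the number of line bundles, and $P$ may belong to a wider class.

In particular, $M\times\T^2$ is complex when $M$ is any connected sum of copies of $\CP$, $\CPb$ and $S^2\times S^2$, and so is $(S^4)^k\times S^{2a+1}\times S^{2b+1}$ for all $k,a,b\ge0$. The proof realizes intersection forms by quotients of complex threefolds under $\R^2$, and passes to products through transversals of holomorphic foliations.
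\end{abstract}
\maketitle

\section{Introduction}

A product can carry a complex structure although its factors do not. The classical examples are the products of two odd-dimensional spheres of Hopf \cite{Hopf} and Calabi--Eckmann \cite{CE}, which Morimoto \cite{Morimoto} extended to products of two normal almost contact manifolds. Less is known about factors of even dimension. Calabi \cite{Calabi} asked whether the product of $S^4$ with a closed orientable surface is complex. More generally, $M\times\T^2$ is almost complex for every closed oriented four-manifold $M$, because $M$ is $\mathrm{spin}^c$. These products therefore test Yau's problem of finding complex structures on closed almost complex manifolds of dimension at least six \cite[Problem~52]{Yau}.

Several cases were settled in 2026. Alp\"oge \cite{Alpoge} constructed a complex structure on $S^6$; see also Engel \cite{Engel}. From it, Liang--Liu--Zhang \cite{LLZ} and Guo--Fang--Lu \cite{GFL} obtained complex structures on $S^2\times S^4$. Gao, Tang and Yan \cite{GTY1} treated $S^4\times\T^2$. They then proved \cite[Theorem~1.1]{GTY2} that $S^4\times P$ is complex whenever
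\begin{equation}\label{eq:P}
 P=S(L_1)\times_B\cdots\times_BS(L_{2s}),\qquad s\ge1,
\end{equation}
where the $L_j$ are holomorphic line bundles over a compact connected complex manifold $B$ and $S(L_j)$ is the unit circle bundle.

We enlarge both factors in their theorem. Call a closed simply connected smooth four-manifold $M$ \emph{admissible} if it is not spin, or if its Euler characteristic and signature satisfy
\[
 2\chi(M)\ge3|\sigma(M)|.
\]
Call a closed manifold $P$ \emph{normally framed} if it has commuting real vector fields $\xi_1,\xi_2$ and an involutive subbundle $\cD\subset T_\C P$ such that
\[
 T_\C P=\cD\oplus\overline{\cD}\oplus\C\xi_1\oplus\C\xi_2,
 \qquad [\xi_j,\cD]\subset\cD\quad(j=1,2).
\]
This is the notion of a normal framed $f$-structure of corank two; compare \cite{Blair}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $M_1,\ldots,M_k$ be admissible four-manifolds, where $k\ge0$, and let $P$ be normally framed; for instance, let $P$ be as in \eqref{eq:P}. Then $M_1\times\cdots\times M_k\times P$ admits a complex structure.
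\end{theorem}

The theorem of \cite{GTY2} is the case where $k=1$, $M_1=S^4$ and $P$ has the form \eqref{eq:P}. Our proof does not assume it. Normally framed manifolds also include all products of two closed normal almost contact manifolds, such as Sasakian manifolds. Some condition on $P$ is needed, since $S^4\times\CP$ is not almost complex by a result of Tang; see \cite[Section~1]{GTY2}. We do not settle the case of spin manifolds with $2\chi<3|\sigma|$, such as $K3\#K3$.

The smallest choice of $P$ gives complex threefolds.

\begin{corollary}[Products with a torus]\label{cor:torus}
The manifold $M\times\T^2$ admits a complex structure if $M$ is a closed simply connected smooth four-manifold that is non-spin, or has signature zero, or carries an Einstein metric.
\end{corollary}

When $M$ is homeomorphic to a complex surface, this is a classical consequence of Wall's theorem \cite{Wall}, and the case $M=S^4$ is \cite{GTY1}. We know of no other earlier case. New examples are $\CP\#\CP$ and $(S^2\times S^2)\#(S^2\times S^2)$, which have no almost complex structure for either orientation.

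Multiplying together the examples of \cite{GTY1,GTY2} requires two odd-dimensional spheres for each copy of $S^4$; compare \cite[Corollary~1.3]{GTY1}. By the main theorem, two suffice in total.

\begin{corollary}[Products of spheres]\label{cor:spheres}
For all $k\ge0$, $s\ge1$ and $d_j\ge0$, the manifold
\[
 (S^4)^k\times\prod_{j=1}^{2s}S^{2d_j+1}
\]
admits a complex structure. Granting the complex structures on $S^6$ and $S^2\times S^4$ of \cite{Alpoge,Engel,GFL,LLZ}, a product of spheres whose even-dimensional factors have dimension at most six is complex if and only if it is almost complex.
\end{corollary}

The homogeneous spaces, Stiefel manifolds, lens-space products and moment-angle manifolds in \cite[Corollaries~1.3--1.7]{GTY2} are shown there to have the form \eqref{eq:P}. In each of those statements, $S^4$ can therefore be replaced by $M_1\times\cdots\times M_k$. For orthogonal groups we can also insert an even-dimensional sphere of any dimension.

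\begin{corollary}[Spheres of higher dimension]\label{cor:higher}
If $1\le n<2s$, then $S^{2n}\times\SO(4s)$ admits a complex structure, and so does its product with any number of admissible four-manifolds.
\end{corollary}

The starting point of the proof is due to Gao, Tang and Yan \cite{GTY1}. They add a logarithmic period to the twistor family of complex two-tori of Blanchard \cite{Blanchard} and Sommese \cite{Sommese}, and fill in two nodal fibres. We let the twistor parameter and the argument of the logarithm be two different meromorphic functions on a curve. Together with blow-ups and a Kummer quotient, this realizes every admissible intersection form. The four-manifolds that appear are torus fibrations with singular fibres of both signs, of the kind studied by Matsumoto \cite{Matsumoto}. We also introduce a large parameter into the periods. It gives the estimate that allows arbitrarily many factors to share one two-torus.

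Section~\ref{sec:threefolds} constructs the threefolds, and Section~\ref{sec:topology} computes the topology of their quotients. The main theorem is proved in Section~\ref{sec:proof} and the corollaries in Section~\ref{sec:applications}.

\section{Threefolds with a holomorphic action}\label{sec:threefolds}

\subsection{Models and height functions}

A \emph{model} of a closed manifold $M$ is a complex manifold $(X,J)$ with a free proper action of $\R^2$ by biholomorphisms, such that $X/\R^2\cong M$. We write $\xi,\eta$ for the two generating vector fields. Principal $\R^2$-bundles are trivial, so $X\cong M\times\R^2$ equivariantly. We orient $M$ so that this product has the complex orientation.

A \emph{height function} on an invariant open subset of $X$ is a smooth real function $\phi$ with
\[
 \xi\phi=1,\qquad\eta\phi=0.
\]
Global height functions exist because the bundle is trivial. Since $J\xi$ commutes with $\xi$ and $\eta$, the function $(J\xi)\phi$ is $\R^2$-invariant. We call $X$ \emph{$\varepsilon$-balanced} if it has a global height function with $|(J\xi)\phi|<\varepsilon$.

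\begin{lemma}\label{lem:patch}
Let $X$ be a model and $\pi:X\to C$ an invariant holomorphic map to a compact Riemann surface. Suppose that each $c\in C$ satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] Over a neighbourhood of $c$ there is a height function with $|(J\xi)\phi|<\varepsilon$.
\item[(ii)] We have $\eta=\pm J\xi$ at every point of $\pi^{-1}(c)$.
\end{enumerate}
Then $X$ is $\varepsilon$-balanced.
\end{lemma}

\begin{proof}
In case (ii), any global height function has $(J\xi)\phi=0$ on $\pi^{-1}(c)$. The function $(J\xi)\phi$ descends to the compact manifold $X/\R^2$, so (i) holds at $c$ as well. Now combine the local height functions by a partition of unity on $C$. The fields $\xi$, $\eta$ and $J\xi$ annihilate functions pulled back from $C$, so the result is a height function with the same bound.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $X$ be a model of a four-manifold $M$, and let $O$ be an orbit along which $\eta=J\xi$ (respectively $\eta=-J\xi$). The blow-up of $X$ along $O$ is a model of $M\#\CPb$ (respectively $M\#\CP$). It is $\varepsilon$-balanced if $X$ is.
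\end{lemma}

\begin{proof}
The orbit $O$ is a closed invariant complex curve. The action lifts to the blow-up, and it is free and proper there because the blow-down is equivariant. Take a small holomorphic two-ball $D$ transverse to $O$. Its saturation is $\R^2\times D$, so $D$ is a chart of $M$. This chart is positively oriented exactly when $\eta=J\xi$ along $O$. By transversality, the preimage of $D$ is the blow-up of $D$ at $D\cap O$. This identifies the quotient. Height functions pull back under the holomorphic blow-down with the same bound.
\end{proof}

\subsection{Periods}

Let $q$ and $h$ be meromorphic functions on a compact connected Riemann surface $C$, with $q$ nonconstant and $h\not\equiv0$. We assume that
\begin{equation}\label{eq:data}
 \begin{gathered}
 \text{the zeros of $h$ are simple and are zeros of $q$,}\\
 \text{the poles of $h$ are simple and are poles of $q$.}
 \end{gathered}
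\end{equation}
Let $\Sigma$ be the set of zeros and poles of $h$.

Let $\cV\to C$ be the rank-two holomorphic vector bundle with fibre coordinates $\zeta$ over $\{q\ne\infty\}$ and $\zeta'=(\zeta_2/q,-\zeta_1/q)$ over $\{q\neq0\}$. In the coordinates $\zeta$, define sections by
\begin{equation}\label{eq:twistor}
 (p_1\ p_2\ p_3\ p_4)=\begin{pmatrix}1&-q&i&iq\\ q&1&-iq&i\end{pmatrix}.
\end{equation}
In the coordinates $\zeta'$, the sections $p_1,p_2,-p_3,-p_4$ are given by the same matrix with $q'=-1/q$ in place of $q$. Hence the $p_j$ are global holomorphic sections.

Write $\langle\ ,\ \rangle$ for the real part of the Hermitian metric $|\zeta|^2/(1+|q|^2)$ on $\cV$. From \eqref{eq:twistor}, the $p_j$ form a real orthonormal frame, and
\begin{equation}\label{eq:products}
 \kappa:=\langle ip_2,p_4\rangle=\frac{1-|q|^2}{1+|q|^2},\quad
 \langle ip_2,p_1\rangle=\frac{2\Im q}{1+|q|^2},\quad
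 \langle ip_1,p_4\rangle=\frac{2\Re q}{1+|q|^2}.
\end{equation}

For a real constant $R>0$, put
\[
 t=\frac{\log h}{2\pi i},\qquad \tau=\Im t,\qquad
 \omega=Rp_4+tp_2,\qquad \Lambda=\Z p_2+\Z\omega
\]
over $C\setminus\Sigma$. The function $\tau$ and the group $\Lambda$ do not depend on the branch of the logarithm. By \eqref{eq:data}, $\tau\kappa\to+\infty$ at each point of $\Sigma$, so $\tau\kappa$ is bounded below. From now on we take $R$ so large that
\begin{equation}\label{eq:R}
 \langle\omega,p_4\rangle=R+\tau\kappa\ge R/2.
\end{equation}
Then $p_1,p_3,p_2,\omega$ form a real basis of each fibre, and
\[
 X^\circ=\bigl(\cV|_{C\setminus\Sigma}\bigr)/\Lambda
\]
is a complex threefold. Let $(\alpha,\beta)\in\R^2$ act on it by adding $\alpha p_1+\beta p_3$. This action is free, proper and by biholomorphisms, and its quotient is a $\T^2$-bundle over $C\setminus\Sigma$. The fields $\xi$, $\eta$, $J\xi$ generate the translations by $p_1$, $p_3$, $ip_1$.

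\begin{lemma}\label{lem:height}
There is a height function $\phi$ on $X^\circ$ with $|(J\xi)\phi|\le c_0/R$, where $c_0$ depends only on $q$ and $h$.
\end{lemma}

\begin{proof}
Define a fibrewise linear function on $\cV|_{C\setminus\Sigma}$ by
\[
 \phi(\zeta)=\langle\zeta,p_1\rangle-\mu\langle\zeta,p_4\rangle,\qquad
 \mu=\frac{\tau\langle ip_2,p_1\rangle}{R+\tau\kappa}.
\]
It equals $1$ on $p_1$ and vanishes on $p_2$, $p_3$ and $\omega$. So it descends to a height function on $X^\circ$. By \eqref{eq:products} and \eqref{eq:R},
\[
 |(J\xi)\phi|=|\phi(ip_1)|=|\mu\langle ip_1,p_4\rangle|
 \le\frac4R\cdot\frac{|\tau|\,|q|^2}{(1+|q|^2)^2}.
\]
The last factor tends to zero at $\Sigma$ by \eqref{eq:data}, and hence is bounded.
\end{proof}

\subsection{Completion at the nodal fibres}\label{sec:nodes}

The completion follows \cite[Section~4]{GTY1}. We give the details because the periods differ and the $\R^2$-quotient is needed. Near a zero of $q$, the sections $p_1,p_2$ form a holomorphic frame, and
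\begin{equation}\label{eq:ab}
 p_3=ap_1-bp_2,\quad p_4=bp_1+ap_2,\qquad
 a=i\,\frac{1-q^2}{1+q^2},\quad b=\frac{2iq}{1+q^2}.
\end{equation}
At a zero of $h$, the function $Q=he^{2\pi iRa}$ is a local coordinate on $C$. Let $\Delta$ be a small disc $|Q|<\delta<1$. Write $\zeta=zp_1+wp_2$ and $v=e^{2\pi iw}$. Over $\Delta\setminus\{0\}$, the manifold $X^\circ$ is the quotient by
\[
 (z,v,Q)\longmapsto(z+Rb,\,Qv,\,Q).
\]

We recall the classical nodal degeneration of elliptic curves \cite{Kodaira}. Let $\widehat\cT\to\Delta$ be the surface obtained by gluing the charts $\{|u_jv_j|<\delta\}\subset\C^2$, $j\in\Z$, according to
\[
 u_j=Q^{j+1}/v,\qquad v_j=v/Q^j,\qquad u_jv_j=Q.
\]
The map $v\mapsto Qv$ extends to an automorphism $\gamma$ that shifts the charts. It acts freely and properly discontinuously. The quotient $\cT=\widehat\cT/\langle\gamma\rangle$ is proper over $\Delta$, and its central fibre is a rational curve with one node. The action $v\mapsto\lambda v$ of $\C^*$ extends by $(u_j,v_j)\mapsto(\lambda^{-1}u_j,\lambda v_j)$ and commutes with $\gamma$.

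Define
\[
 X_\Delta=(\C\times\widehat\cT)\big/\bigl((z,p)\sim(z+Rb,\gamma p)\bigr).
\]
This complex threefold extends $X^\circ$ over $\Delta$. By \eqref{eq:ab}, the $\R^2$-action extends as
\begin{equation}\label{eq:action}
 (\alpha,\beta)\cdot(z,p)=\bigl(z+\alpha+\beta a,\ e^{-2\pi i\beta b}p\bigr).
\end{equation}
The real translations along $p_2$ extend to the action of $S^1\subset\C^*$ on $p$.

\begin{lemma}\label{lem:slice}
After shrinking $\Delta$, there is an $(\R^2\times S^1)$-equivariant diffeomorphism $X_\Delta\cong\R^2\times\cT$ over $\Delta$. The quotient orientation of $\cT$ is its complex orientation.
\end{lemma}

\begin{proof}
By a partition of unity and averaging, choose a smooth $S^1$-invariant function $\rho:\widehat\cT\to\R$ with $\rho\circ\gamma=\rho+1$. Then $Z=z-Rb\rho$ descends to $X_\Delta$. Together with the projection to $\cT$, it gives a diffeomorphism $X_\Delta\to\C\times\cT$. We have
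\[
 \xi Z=1,\qquad \eta Z=a-Rb\,(\eta\rho),
\]
where $\eta\rho$ is a smooth function on $\cT$. On the central fibre $a=i$ and $b=0$, so $\eta Z=i$. Since $\cT\to\Delta$ is proper, we may shrink $\Delta$ until $\Im(\eta Z)\ge1/2$ everywhere.

Then $Z$ maps every $\R^2$-orbit diffeomorphically onto $\C$. So the $S^1$-invariant submanifold $\{Z=0\}\cong\cT$ meets every orbit once and transversally, which gives the diffeomorphism. Over $0$, the orbits are the fibres of the holomorphic map $X_\Delta\to\cT$, with $\eta=J\xi$. This gives the orientation.
\end{proof}

At a pole of $h$ we use the coordinates $\zeta'$ and replace
\[
 (q,h,p_3,p_4,\eta)\quad\text{by}\quad(q',1/h,-p_3,-p_4,-\eta).
\]
This changes $\omega$ to $-\omega$ and preserves $\Lambda$, so the same completion applies. Because $\eta$ changes sign, $\cT$ now receives the opposite of its complex orientation.

Attaching the pieces $X_\Delta$ to $X^\circ$ gives a complex threefold $\pi:X\to C$. It is a model of the closed four-manifold $Y=X/\R^2$.

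\begin{proposition}\label{prop:basic}
The model $X$ has the following properties.
\begin{enumerate}
\item[(a)] The map $Y\to C$ is a torus bundle over $C\setminus\Sigma$, and the zero section extends over $C$.
\item[(b)] We have $\eta=J\xi$ over the zeros of $q$, and $\eta=-J\xi$ over its poles.
\item[(c)] The real translations along $p_2$ define a circle action on $Y$ whose fixed points are the nodes. Moreover, $\chi(Y)=|\Sigma|$ and $\sigma(Y)=0$.
\item[(d)] If $\theta\ne0$ is a meromorphic one-form on $C$, then $\theta\wedge d\zeta_1\wedge d\zeta_2$ defines a meromorphic three-form on $X$ with divisor $\pi^*(\operatorname{div}\theta-2\operatorname{div}_\infty q)$, where $\operatorname{div}_\infty q$ is the divisor of poles.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), the zero section is given near $\Sigma$ by $z=0$, $(u_0,v_0)=(Q,1)$. Part (b) follows from \eqref{eq:twistor} and \eqref{eq:action}, and from their counterparts in the coordinates $\zeta'$.

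For (c), the circle acts freely on the smooth fibres of $Y$, and on $\cT$ it fixes only the node. Thus $\chi(Y)=|\Sigma|$. By the $G$-signature theorem \cite{AS}, the signature of a closed oriented four-manifold with a circle action with isolated fixed points is the sum of the signs of those points. The sign is that of the product of the two weights in an oriented chart. The weights at a node are $(-1,1)$ in the chart $(u_j,v_j)$. So the sign is $-1$ over a zero of $h$ and $+1$ over a pole, and these signs cancel.

For (d), translation by a local holomorphic section of $\cV$ changes $d\zeta_1,d\zeta_2$ by forms from the base. It therefore preserves the three-form, which descends to $X^\circ$. Modulo forms from the base,
\[
 d\zeta_1\wedge d\zeta_2=q^2\,d\zeta_1'\wedge d\zeta_2'=(1+q^2)\,dz\wedge dw.
\]
Finally, $2\pi i\,dQ\wedge dw=du_j\wedge dv_j$ has neither zeros nor poles in the node charts. These identities, and their counterparts at the poles of $h$, give the stated divisor.
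\end{proof}

\section{Topology of the quotients}\label{sec:topology}

We first construct the spin examples.

\begin{proposition}\label{prop:spin}
Let $m,n\ge0$ be integers, not both zero, and let $\varepsilon>0$. There is a closed simply connected spin four-manifold $Y_{m,n}$ with
\[
 \chi(Y_{m,n})=24m+2n,\qquad\sigma(Y_{m,n})=-16m,
\]
which has an $\varepsilon$-balanced model $X_{m,n}$.
\end{proposition}

In both cases below, we choose $q$ and $h$ first. We then choose $R$ satisfying \eqref{eq:R} and $c_0/R<\varepsilon$. We use the following observation twice. If a model has a meromorphic three-form whose divisor is twice a divisor, then its first Chern class is even. Its quotient is then spin, because the model is the product of the quotient with $\R^2$.

\subsection{Signature zero}

\begin{proof}[Proof of Proposition~\ref{prop:spin} for $m=0$]
Let $C=\Pone$ with affine coordinate $x$. Let $q=h$ be a rational function of degree $n$ with simple zeros and poles. We modify $X$ by a logarithmic transformation of multiplicity one. Take a disc $D\subset C\setminus\Sigma$ with centre $c_*$ and coordinate $u$, and fix a branch of $\omega$ on $D$. The expression
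\[
 \frac{\log u}{2\pi i}\,\omega
\]
is single-valued modulo $\Lambda$ on $D\setminus\{c_*\}$. Glue $X|_D$ to $X|_{C\setminus\{c_*\}}$ by translation by this section, and call the result $X_{0,n}$.

The gluing map commutes with $\R^2$ and with the circle action, and it preserves the three-forms of Proposition~\ref{prop:basic}(d). Hence $X_{0,n}$ is a model, and parts (b), (c), (d) of that proposition hold for it with the same proofs. Its quotient $Y_{0,n}$ has $\chi=2n$ and $\sigma=0$. It is spin, by (d) with $\theta=dx$.

To apply Lemma~\ref{lem:patch}, note that condition (ii) holds on $\Sigma$. At all other points, Lemma~\ref{lem:height} gives condition (i) on one of the two glued pieces. So $X_{0,n}$ is $\varepsilon$-balanced.

Over $C\setminus(\Sigma\cup\{c_*\})$, the manifold $Y_{0,n}$ is a torus bundle with a section. The fundamental group of this bundle is generated by a fibre and the section. It maps onto $\pi_1(Y_{0,n})$, since the omitted fibres have codimension two. The section extends over the contractible set $C\setminus\{c_*\}$. Thus $\pi_1(Y_{0,n})$ is abelian and is generated by the fibre loops $p_2$ and $\omega$.

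The loop $p_2$ is an orbit of a circle action with fixed points, so it is null-homotopic. A small circle about $c_*$ in the zero section of $X|_D$ bounds a disc. In the other piece, this circle is homologous to a loop in the zero section plus or minus $\omega$. So $\omega$ is trivial too, and $Y_{0,n}$ is simply connected.
\end{proof}

\subsection{A Kummer quotient}

\begin{proof}[Proof of Proposition~\ref{prop:spin} for $m\ge1$]
Let $C$ be the compact Riemann surface of $y^2=A(x)$, where $A$ is a polynomial of degree $4m$ with simple roots. Let $h(x)$ be a rational function of degree $n$ whose zeros and poles are simple and avoid $\infty$ and the roots of $A$. For $n=0$, take $h=1$. Put
\[
 q=y^3h.
\]
Then \eqref{eq:data} holds on $C$, and $|\Sigma|=4n$. Let $X$ and $Y$ be as in Proposition~\ref{prop:basic}.

\smallskip\noindent\emph{The involution.}
The map $\iota(x,y)=(x,-y)$ fixes $h$ and changes the sign of $q$. Lift it to $\cV$ by $(\zeta_1,\zeta_2)\mapsto(\zeta_1,-\zeta_2)$; the formula is the same in the coordinates $\zeta'$. The lift preserves the sections $p_1,p_3$ and changes the sign of $p_2,p_4,\omega$. It therefore acts on $X^\circ$ and commutes with $\R^2$.

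It maps the disc about a point of $\Sigma$ to the disc about the conjugate point by $(z,v,Q)\mapsto(z,1/v,Q)$. This extends to the node charts, taking the chart $j$ to the chart $-j-1$ and exchanging the two coordinates. So $\iota$ is a holomorphic involution of $X$.

Its fixed points lie over the $4m$ branch points of $C\to\Pone$, where $q=0$. There the fibre is $\C\times E$ for an elliptic curve $E$, and $\iota$ acts by $(z,w)\mapsto(z,-w)$. The fixed set thus consists of $16m$ orbits, and $\eta=J\xi$ along each. Each of them passes through $\lambda/2$ for a local section $\lambda$ of $\Lambda$. Writing $\zeta-\lambda/2=zp_1+wp_2$, we obtain local coordinates in which
\begin{equation}\label{eq:iota}
 \iota(y,w,z)=(-y,-w,z).
\end{equation}

Let $\widehat X$ be the blow-up of $X$ along these orbits, and set $X_{m,n}=\widehat X/\iota$. This is a complex manifold, with coordinates $(y^2,w/y,z)$ and $(w^2,y/w,z)$ near the exceptional divisors. The group $\R^2$ acts properly on it. The action is free, since $g\cdot p=\iota(p)$ implies $(2g)\cdot p=p$ and hence $g=0$. Put $Y_{m,n}=X_{m,n}/\R^2$.

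\smallskip\noindent\emph{Euler characteristic and signature.}
By Lemma~\ref{lem:blowup}, $\widehat Y=\widehat X/\R^2$ is $Y\#16m\,\CPb$. The slices $\{z=0\}$ in \eqref{eq:iota} show that $\widehat Y\to Y_{m,n}$ is a double cover, branched along the union $F$ of the $16m$ exceptional spheres. The formulas for branched double covers, the second of which is a case of the $G$-signature theorem \cite{AS}, give
\begin{align*}
 2\chi(Y_{m,n})&=\chi(\widehat Y)+\chi(F)=(4n+16m)+32m,\\
 2\sigma(Y_{m,n})&=\sigma(\widehat Y)+F\cdot F=-16m-16m.
\end{align*}

\smallskip\noindent\emph{The spin condition.}
The form $\Omega=y^{-1}dx\wedge d\zeta_1\wedge d\zeta_2$ is $\iota$-invariant. The divisor of $dx/y$ is $2m-2$ times the sum of the two points at infinity. By Proposition~\ref{prop:basic}(d), the divisor of $\Omega$ is twice a divisor that avoids the fibres over the branch points. Near a fixed orbit, $\Omega$ is an invariant unit times $dy\wedge dw\wedge dz$, and
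\[
 2\,dy\wedge dw=d(y^2)\wedge d(w/y)=-d(w^2)\wedge d(y/w).
\]
So $\Omega$ descends to $X_{m,n}$ without zeros or poles along the exceptional divisors. Its divisor is again twice a divisor, and $Y_{m,n}$ is spin.

\smallskip\noindent\emph{The fundamental group.}
The map $Y_{m,n}\to Y/\iota$ replaces disc bundles over $S^2$ by cones over $\mathbb{RP}^3$. Both are simply connected, so the map is an isomorphism on $\pi_1$. Take as base point the zero of the fibre $E$ of $Y$ over a branch point. This point is fixed by $\iota$, so $\pi_1(Y)\to\pi_1(Y/\iota)$ is onto by path lifting \cite[Section~II.6]{Bredon}. As in the case $m=0$, the group $\pi_1(Y)$ is generated by $E$ and the zero section. Their images in $Y/\iota$ are the two-spheres $E/\pm1$ and $C/\iota$. Hence $Y_{m,n}$ is simply connected.

\smallskip\noindent\emph{Height functions.}
We apply Lemma~\ref{lem:patch} to $X_{m,n}\to C/\iota$. Away from the branch values, this map is locally isomorphic to $X\to C$. There Lemma~\ref{lem:height} and Proposition~\ref{prop:basic}(b) give condition (i) or (ii).

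Near a branch point, $\eta-J\xi$ corresponds by \eqref{eq:ab} to the holomorphic vector field $(a-i)\partial_z-b\,\partial_w$. Both coefficients are divisible by $q$, and hence by $y^3$. The fields $y\partial_z$ and $y\partial_w$ vanish on the blown-up curves, so they lift holomorphically to $\widehat X$. The lift of our field is therefore divisible by $y^2$, and it vanishes on the whole fibre $\{y=0\}$ of $\widehat X$. So condition (ii) holds at the branch values, and $X_{m,n}$ is $\varepsilon$-balanced.
\end{proof}

\subsection{Admissible manifolds}

We use four standard results. An indefinite unimodular form is determined by its rank, signature and parity \cite[Chapter~V]{Serre}. A definite intersection form of a closed simply connected smooth four-manifold is diagonalizable \cite{Donaldson}. The signature of a closed smooth spin four-manifold is divisible by $16$, by Rokhlin's theorem. Closed simply connected smooth four-manifolds with isomorphic intersection forms are $h$-cobordant \cite{Wall}.

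\begin{proposition}\label{prop:realize}
For every admissible $M$ and every $\varepsilon>0$, some four-manifold $h$-cobordant to $M$ has an $\varepsilon$-balanced model.
\end{proposition}

\begin{proof}
Suppose that $M$ is not spin. Its intersection form is odd, and so is isomorphic to $k_+\langle1\rangle\oplus k_-\langle-1\rangle$ for some $k_\pm\ge0$. The manifold $Y_{0,1}$ has $b_2=0$. In $X_{0,1}$, blow up $k_+$ orbits over the pole of $q$ and $k_-$ orbits over its zero. By Proposition~\ref{prop:basic}(b) and Lemma~\ref{lem:blowup}, we obtain an $\varepsilon$-balanced model of
\[
 Y_{0,1}\#k_+\CP\#k_-\CPb.
\]
This manifold has the same intersection form as $M$.

Suppose that $M$ is spin. Orient it so that $\sigma(M)=-16m$ with $m\ge0$. The number $\chi(M)=2+b_2(M)$ is even and positive, and admissibility says that $\chi(M)\ge24m$. So $\chi(M)=24m+2n$ with $n\ge0$ and $(m,n)\ne(0,0)$. The forms of $M$ and $Y_{m,n}$ are even and have the same rank and signature. They are indefinite or zero, and hence isomorphic.

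In both cases Wall's theorem gives the $h$-cobordism.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{restated}
Let $M_1,\ldots,M_k$ be admissible four-manifolds, where $k\ge0$, and let $P$ be normally framed; for instance, let $P$ be as in \eqref{eq:P}. Then $M_1\times\cdots\times M_k\times P$ admits a complex structure.
\end{restated}

We first construct a model of a product of four-manifolds. We then replace its $\R^2$-directions by the two vector fields on $P$.

\subsection{Several four-manifolds}

A transversal to a holomorphic foliation is a complex manifold. This principle underlies the construction of complex structures on products of odd-dimensional spheres by Loeb and Nicolau \cite{LN}. Here we use it to remove two of the four real directions in a product of models.

\begin{proposition}\label{prop:product}
Let $N$ be a closed manifold with a model. There is an $\varepsilon>0$ such that $M\times N$ has a model whenever $M$ has an $\varepsilon$-balanced model.
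\end{proposition}

\begin{proof}
Let $X'$ be a model of $N$, with generators $\xi',\eta'$. Choose a smooth function $\psi:X'\to\R$ with $\xi'\psi=0$ and $\eta'\psi=1$. The function $(J\eta')\psi$ is invariant, and hence bounded. Choose $\varepsilon$ with $\varepsilon|(J\eta')\psi|\le1$.

Let $X$ be a model of $M$ with a height function satisfying $|(J\xi)\phi|<\varepsilon$. On $X\times X'$, set
\[
 U=\xi+J\eta',\qquad JU=J\xi-\eta'.
\]
The field $U-iJU$ is holomorphic and nowhere zero. It defines a holomorphic foliation by curves. Consider the submanifold
\[
 W=\{\phi=0\}\times\{\psi=0\}
\]
of real codimension two. It is transverse to the foliation, because
\[
 \det\begin{pmatrix}U\phi&U\psi\\ (JU)\phi&(JU)\psi\end{pmatrix}
 =\det\begin{pmatrix}1&(J\eta')\psi\\ (J\xi)\phi&-1\end{pmatrix}
 =-1-(J\xi)\phi\cdot(J\eta')\psi<0.
\]
The local holomorphic submersions defining the foliation therefore restrict to charts on $W$, and the transition maps are holomorphic.

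The flows of $\eta$ and $\xi'$ are holomorphic and preserve both $U$ and $W$. So they act on $W$ by biholomorphisms. The flow of $\eta$ makes $\{\phi=0\}$ a principal $\R$-bundle over $M$, and the flow of $\xi'$ makes $\{\psi=0\}$ a principal $\R$-bundle over $N$. Hence $W$ is a model of $M\times N$.
\end{proof}

\subsection{The factor $P$}

The next statement is modelled on Morimoto's product theorem \cite{Morimoto}. It takes the place of the associated bundles in \cite[Section~4]{GTY2}, and it does not require the orbits of $\xi_1,\xi_2$ to be closed.

\begin{proposition}\label{prop:framed}
If $N$ has a model and $P$ is normally framed, then $N\times P$ admits a complex structure.
\end{proposition}

\begin{proof}
Write the model as $X=N\times\R^2$. By invariance, $T^{0,1}X$ is locally spanned by fields
\[
 V+\alpha\xi+\beta\eta,
\]
where $V$ is a complex vector field on $N$ and $\alpha,\beta$ are complex functions on $N$. The sections of $T^{0,1}X$ of this form are closed under brackets. Substituting $\xi_1,\xi_2$ for $\xi,\eta$ gives a subbundle $\mathcal E\subset T_\C(N\times P)$ with
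\[
 \mathcal E\oplus\overline{\mathcal E}=T_\C N\oplus\C\xi_1\oplus\C\xi_2.
\]
The substitution preserves brackets, since $\xi_1$ and $\xi_2$ commute. Thus $\mathcal E$ is involutive. For a local section $V'$ of $\cD$ on $P$,
\[
 [V+\alpha\xi_1+\beta\xi_2,\,V']=\alpha[\xi_1,V']+\beta[\xi_2,V']\in\cD.
\]
So $\mathcal E\oplus\cD$ is involutive and complementary to its conjugate. By the Newlander--Nirenberg theorem, it is the $(0,1)$-tangent bundle of a complex structure.
\end{proof}

\begin{lemma}\label{lem:examples}
The manifolds \eqref{eq:P} are normally framed, and so are products of two closed normal almost contact manifolds.
\end{lemma}

\begin{proof}
The manifold \eqref{eq:P} is a principal $\T^{2s}$-bundle over $B$. Let $\xi_1,\ldots,\xi_{2s}$ generate the action. The Chern connections of the $L_j$ define a principal connection with curvature of type $(1,1)$. The horizontal lift $\cD_0$ of $T^{0,1}B$ is therefore involutive, and it is invariant under the torus. Take
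\[
 \cD=\cD_0\oplus\bigoplus_{j=2}^{s}\C(\xi_{2j-1}+i\xi_{2j}).
\]

A normal almost contact structure on $P_j$ is a splitting $T_\C P_j=\cD_j\oplus\overline{\cD}_j\oplus\C\xi_j$, with $\xi_j$ real and $\cD_j$ involutive and $\xi_j$-invariant. On $P_1\times P_2$, take $\cD=\cD_1\oplus\cD_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $P$ is connected. A point has the model $\C$. Apply Propositions~\ref{prop:product} and~\ref{prop:realize} in turn, $k$ times, choosing each $\varepsilon$ after the preceding factors. We obtain manifolds $M_j'$, $h$-cobordant to $M_j$, such that $M_1'\times\cdots\times M_k'$ has a model. By Proposition~\ref{prop:framed}, $M_1'\times\cdots\times M_k'\times P$ is complex.

It remains to replace $M_j'$ by $M_j$. Let $W_j$ be an $h$-cobordism between them, and let $N$ be a closed connected manifold of positive dimension. Since $W_j$ is simply connected, its Whitehead torsion vanishes. By the product formula \cite{KS}, the torsion of the $h$-cobordism $W_j\times N$ vanishes too. Its dimension is at least six, so it is a product by the $s$-cobordism theorem \cite{Milnor}. Thus $M_j'\times N$ is diffeomorphic to $M_j\times N$. Taking for $N$ the product of the other factors, we replace the $M_j'$ one at a time. The manifolds \eqref{eq:P} are covered by Lemma~\ref{lem:examples}.
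\end{proof}

\section{Tori, spheres and orthogonal groups}\label{sec:applications}

\subsection{Tori and products of spheres}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
A simply connected closed four-manifold has $\chi\ge2$, so it is admissible if its signature is zero. An Einstein four-manifold satisfies the Hitchin--Thorpe inequality $2\chi\ge3|\sigma|$ \cite{Hitchin}. In each case Theorem~\ref{thm:main} applies with $P=\T^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spheres}]
The sphere $S^{2d+1}$ is the unit circle bundle of $\mathcal O(-1)$ over $\mathbb P^d$. So $\prod_{j=1}^{2s}S^{2d_j+1}$ has the form \eqref{eq:P} over $\prod_j\mathbb P^{d_j}$. Theorem~\ref{thm:main} gives the first assertion.

For the second, consider an almost complex product of spheres whose even-dimensional factors are $S^2$, $S^4$ or $S^6$. The number of odd-dimensional factors is even. If it is positive, apply the first assertion and multiply by the complex manifolds $S^2$ and $S^6$. If it is zero, then by Datta and Subramanian \cite{DS} the manifold is a product of copies of $S^2$, $S^6$ and $S^2\times S^4$. Each of these is complex by the cited constructions. The converse is immediate.
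\end{proof}

\subsection{Spheres of higher dimension}

We show that $S^{2n}\times\SO(4s)$ itself has the form \eqref{eq:P}. The argument resembles the description of certain biquotients as flag bundles by Goertsches, Konstantis and Zoller \cite{GKZ}.

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
Put
\[
 G=\SO(4s),\qquad T=\SO(2)^{2s-n},\qquad K=\SO(2n)\times T\subset G.
\]
The group $K$ is the centralizer of $T$, so $G/K$ is a flag manifold. The complexification $K^\C$ is the Levi factor of a parabolic subgroup of $G^\C$, with unipotent radical $U$. The bundle $G\to G/K$ is a reduction of the holomorphic principal $K^\C$-bundle $G^\C/U\to G/K$. Hence $G\times_K(\,\cdot\,)$ takes complex manifolds and line bundles with holomorphic $K^\C$-actions to complex manifolds and holomorphic line bundles.

The group $H=\SO(2n+1)\times T$ contains $K$, and its maximal torus $T_H$ has dimension $2s$. A basis of characters of $T_H$ gives $H^\C$-equivariant holomorphic line bundles $L_1,\ldots,L_{2s}$ over $H/T_H$, with $H$-invariant metrics. The fibre product of their unit circle bundles is $H$. It follows that $G\times_KH$ has the form \eqref{eq:P}, for the line bundles $G\times_KL_j$ over the compact connected complex manifold $G\times_K(H/T_H)$.

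Cancelling $T$ identifies $G\times_KH$ with $G\times_{\SO(2n)}\SO(2n+1)$. Since $2n+1\le4s$, the inclusion $\SO(2n)\subset G$ extends to $\SO(2n+1)$. Let $e\in S^{2n}$ be a unit vector fixed by $\SO(2n)$. Then
\[
 G\times_{\SO(2n)}\SO(2n+1)\longrightarrow S^{2n}\times G,\qquad
 [g,g']\longmapsto(g'^{-1}e,\ gg')
\]
is a diffeomorphism. Now apply Theorem~\ref{thm:main} with $P=S^{2n}\times\SO(4s)$.
\end{proof}

We do not know whether $S^{2n}\times\T^2$ admits a complex structure for $n\ge4$.

\end{document}
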